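\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\PP{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\Bk}{Bk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\End}{End}
\def\eorb{e_{\mathrm{orb}}}

\begin{document}

\title[Coolidge-Nagata for $\Q$-homology projective planes]{The Coolidge-Nagata conjecture for $\Q$-homology projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bar X$ be a complex normal projective rational surface with the Betti numbers of $\PP^2$ and with arbitrary singularities. We prove that every rational cuspidal curve in the smooth locus of $\bar X$ is mapped onto a line by some birational map $\bar X\dashrightarrow\PP^2$. The case $\bar X=\PP^2$ is the Coolidge-Nagata conjecture, settled by Koras and Palka. For singular $\bar X$ it suffices that the curve misses one singular point, or that it has three cusps at smooth points of $\bar X$. The statement fails for surfaces with $b_2=2$.
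\end{abstract}

\maketitle

\section{Main results and strategy}

We work over $\C$. By a \emph{$\Q$-homology projective plane} we mean a normal projective surface $\bar X$ with the Betti numbers of $\PP^2$. We always assume that $\bar X$ is rational, but we put no condition on its singularities. Examples include all log del Pezzo surfaces of Picard rank one, as well as surfaces with an ample canonical divisor \cite{Kollar}. A curve $\bar E\subseteq\bar X$ is \emph{rational cuspidal} if its normalization is a bijection $\PP^1\to\bar E$. It is \emph{rectifiable} if it is the proper transform of a line under some birational map $\PP^2\dashrightarrow\bar X$.

According to the Coolidge-Nagata conjecture, rational cuspidal curves in $\PP^2$ are rectifiable. Palka \cite{Palka1} proved this, among other cases, for curves with more than two cusps, and Koras and Palka \cite{KP} proved it in general. For later progress on planar curves see \cite{KP4} and \cite{PaPe}. Unicuspidal curves in the smooth locus of a surface $\bar X$ with quotient singularities were studied by Kojima \cite{Kojima} in case the complement has negative log Kodaira dimension. The proof in \cite{Palka1,KP} depends on numerical equations specific to planar curves. We show that its conclusion extends to all $\Q$-homology projective planes.

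Let $\pi\colon X\to\bar X$ be the minimal log resolution of $(\bar X,\bar E)$ and let $D$ be the reduced preimage of $\bar E$. Put $p_2(\bar X,\bar E)=h^0(2K_X+D)$.

\begin{theorem}\label{thm:1}
Let $\bar E$ be a non-rectifiable rational cuspidal curve on a rational $\Q$-homology projective plane $\bar X$, and let $c_0$ be the number of its cusps lying in the smooth locus of $\bar X$. Then $\bar X\setminus\bar E$ is smooth, $c_0\leq2$ and $1\leq p_2(\bar X,\bar E)\leq4-c_0$.
\end{theorem}

From this we deduce our main result.

\begin{theorem}\label{thm:2}
Let $\bar X$ be a rational $\Q$-homology projective plane with arbitrary normal singularities. A rational cuspidal curve $\bar E\subseteq\bar X$ is rectifiable in each of the following cases:
\begin{enumerate}[(a)]
\item $\bar E$ is contained in the smooth locus of $\bar X$,
\item some singular point of $\bar X$ does not lie on $\bar E$,
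\item $\bar E$ has more than two cusps in the smooth locus of $\bar X$.
\end{enumerate}
\end{theorem}

The theorem of Koras and Palka is used only for $\bar X=\PP^2$ in part (a). In particular, part (c) contains a new proof of \cite[Theorem 1.2(a)]{Palka1}. The assumption on $\bar X$ is sharp, as both (a) and (b) fail for $b_2(\bar X)=2$ (Example \ref{ex:sharp}). One case is not settled here: $\bar X$ is singular, $\bar E$ passes through all its singular points, and $c_0\leq2$.

\smallskip
The proof runs as follows. Let $E\subseteq X$ be the proper transform of a non-rectifiable $\bar E$ and put $B=E+\Exc\pi$. By the criterion of Kumar and Murthy $2K_X+E$ is effective. The main new step is to apply the Riemann-Roch theorem to the bundle of trace-free endomorphisms of $\Omega^1_X(\log B')$, where $B'$ is $B$ with some $(-1)$-curves removed. The effectivity of $2K_X+E$ and Bogomolov's lemma exclude nilpotent endomorphisms, and also nilpotent endomorphisms twisted by $K_X$. This gives
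$$K_X\cdot(K_X+B)+2\nu+c_0\leq4,$$
where $\nu$ is the number of singular points of $\bar X\setminus\bar E$, with equality only if the bundle splits (Proposition \ref{prop:ineq}). The relevant split case is excluded by computing residues (Proposition \ref{prop:split}). We are left with the case $K_X\cdot(K_X+B)=1$. There we compare minimal models of $(X,\frac12D)$ and $(X,\frac12E)$ (Section \ref{sec:models}), reduce to a del Pezzo surface with Du Val singularities, and use Bogomolov's lemma once more (Section \ref{sec:proof}).

Several ingredients come from earlier work. Bounding Chern classes by counting endomorphisms goes back to Schwarzenberger \cite{Schw}, and the Riemann-Roch theorem was applied to log tangent bundles of $\Q$-acyclic surfaces by Flenner and Zaidenberg \cite{FZ}. The treatment of the split case is a logarithmic form of the Bott connection argument, cf.\ \cite{Beauville}. The model in Section \ref{sec:models} is a variant of Palka's almost minimal model \cite{Palka1,Palka2}, and minimal models of $(X,\frac12E)$ appear in \cite{KM,KP}.

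\section{Preliminaries}

\subsection{Log surfaces and divisors}
Let $X$ be a smooth projective rational surface with canonical divisor $K$, and let $B$ be a reduced divisor on $X$. Linear and numerical equivalence are denoted by $\sim$ and $\equiv$, and the topological Euler characteristic by $e$. For a component $V$ of $B$ put $\beta_B(V)=V\cdot(B-V)$. We call $V$ a \emph{tip} if $\beta_B(V)=1$ and \emph{branching} if $\beta_B(V)\geq3$. A \emph{twig} is a chain of non-branching components starting with a tip. A \emph{rational forest} is an snc-divisor with rational components whose dual graph has no cycles. It is \emph{snc-minimal} if all its $(-1)$-curves are branching.

We write $T=[b_1,\ldots,b_k]$ for an ordered chain $T_1+\ldots+T_k$ of smooth rational curves with $T_i^2=-b_i$. Assume $b_i\geq2$ for all $i$ and let $d(T)$ be the determinant of minus the intersection matrix, with $d(0)=1$. Let $\Bk'T$ be the $\Q$-divisor on $T$ which has degree $-1$ on $T_1$ and degree $0$ on the other components. Its coefficients lie in $(0,1)$. The first one is the reduced fraction $\ind(T)=d(T-T_1)/d(T)$ and the last one is $\delta(T)=1/d(T)$. Thus $\delta(T)\leq\ind(T)$, with equality only for $k=1$, and
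\begin{equation}\label{eq:bark}
(\Bk'T)^2=-\ind(T),\qquad K\cdot\Bk'T=1-\ind(T)-\delta(T).
\end{equation}

A connected component $B_i$ of $B$ is \emph{of quotient type} if it contracts to a quotient singularity. Denoting the local fundamental group by $\Gamma(B_i)$ and summing over such components, we put
$$\eorb(X,B)=e(X\setminus B)+\sum\frac1{|\Gamma(B_i)|}.$$

Let $B$ be an snc-minimal rational forest with $K+B$ big. Its \emph{bark} $\Bk B$ is supported on the connected components of quotient type and on the maximal twigs of the remaining ones. It is determined by the condition that $K+B-\Bk B$ has degree zero on all these curves. Its coefficients lie in $(0,1)$, except on connected components of quotient type consisting of $(-2)$-curves, where they equal $1$. The divisor $K+B-\Bk B$ is big. Part (i) of the next lemma comes from the theory of peeling \cite[\S2.3]{Miy}. Part (ii) is the log Bogomolov-Miyaoka-Yau inequality \cite{Langer}, see also \cite[Lemma 2.2]{Palka1}.

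\begin{lemma}\label{lem:BMY}
Let $B$ be as above and put $P=K+B-\Bk B$.
\begin{enumerate}[(i)]
\item If $P$ is not nef then there is a $(-1)$-curve $A\not\subseteq B$ with $A\cdot B\leq2$ which meets each connected component of $B$ at most once. If $A\cdot B=2$ then $A$ meets a connected component of quotient type.
\item If $P$ is nef then $0<P^2\leq3\eorb(X,B)$.
\end{enumerate}
\end{lemma}

\subsection{Logarithmic forms}
Let $B$ be an snc-divisor on $X$ and put $\Omega=\Omega^1_X(\log B)$. Then $c_1(\Omega)=K+B$ and $c_2(\Omega)=e(X\setminus B)$. Let $\End_0\Omega$ be the self-dual bundle of trace-free endomorphisms of $\Omega$. Since $\chi(\cO_X)=1$, the Riemann-Roch theorem gives, for every divisor $M$,
\begin{align}
\chi(\Omega(M))&=2+\tfrac12B\cdot(K+B)-e(X\setminus B)+M\cdot(M+B),\label{eq:RR1}\\
\chi(\End_0\Omega)&=3+(K+B)^2-4e(X\setminus B).\label{eq:RR2}
\end{align}

\begin{lemma}\label{lem:Bog}
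\begin{enumerate}[(i)]
\item If there is a nonzero map $\cO(L)\to\Omega$ then $L$ is not big.
\item Let $\theta\colon\Omega\to\Omega(M)$ be nonzero, with zero trace and determinant. Then $\ker\theta\cong\cO(L)$ is saturated in $\Omega$ and $|2L+M-K-B|\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Bogomolov-Sommese vanishing theorem \cite[Corollary 6.9]{EV}. In (ii) the kernel is saturated of rank one, hence invertible. Since $\theta^2=0$, we get a nonzero map $\Omega/\cO(L)\to\cO(L+M)$. Outside a finite set its source equals $\cO(K+B-L)$.
\end{proof}

\subsection{Rational cuspidal curves}
From now on $\bar X$, $\bar E$, $\pi$ and $D$ are as in the introduction, and $E$ is the proper transform of $\bar E$ on $X$. Write
$$B=E+\Exc\pi=D+\hat E,\qquad R=D-E.$$
So $\hat E$ is the exceptional divisor over the singular points of $\bar X\setminus\bar E$. Let $\nu$ be the number of these points and put
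$$p=K\cdot(K+B).$$

\begin{lemma}\label{lem:forest}
The divisor $B$ is a rational forest whose components form a basis of $\Pic X\otimes\Q$. The orthogonal complement of $R+\hat E$ is spanned by a nef and big effective $\Q$-divisor $H$ with support $D$, which we normalize so that $E$ has coefficient $1$. Every curve not contained in $R+\hat E$ has positive intersection with $H$. Moreover,
\begin{equation}\label{eq:numbers}
e(X\setminus B)=1-\nu,\qquad (K+B)^2=p-2-2\nu,\qquad\chi(\Omega(M))=M\cdot(M+B).
\end{equation}
\end{lemma}

\begin{proof}
With rational coefficients we have an exact sequence
$$0=H^1(X)\to H^1(\Exc\pi)\to H^2(\bar X)\to H^2(X)\to H^2(\Exc\pi).$$
The last map is onto, because $\Exc\pi$ is negative definite. The preceding one is injective, because $H^2(\bar X)$ is spanned by an ample class. Hence $\Exc\pi$ is a rational forest with $\rho(X)-1$ components. As $\bar E$ is cuspidal, $E$ meets each of its connected components at most once. We take for $H$ the numerical pullback of $\bar E$, which is numerically a positive multiple of the pullback of an ample divisor. Finally, $B$ has $\rho(X)$ components and $1+\nu$ connected components. This and \eqref{eq:RR1} give \eqref{eq:numbers}.
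\end{proof}

Every point of $X$ has a neighborhood isomorphic to $\C^2$, so $(X,E)$ is birational to a pair consisting of $\PP^2$ and a rational curve. For smooth $E$ the number $h^0(2K+E)$ does not change under blowups. Hence by \cite[2.4, 2.6]{KM} the curve $\bar E$ is rectifiable if and only if $|2K+E|=\emptyset$.

\emph{Until the end of Section \ref{sec:proof} we assume that $\bar E$ is not rectifiable and we fix $G\in|2K+E|$.} Part (ii) of the following lemma is a standard consequence of Lemma \ref{lem:BMY}, cf.\ \cite{GM,MT}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item $E$ is not a component of $G$, $E^2\leq-4$, $B$ is snc-minimal and $K+B$ is big.
\item $\hat E$ is zero or connected of quotient type. There is no smooth rational curve $A\not\subseteq B$ with $\#(A\cap D)\leq1$ and $A\cdot\hat E\leq1$.
\item $P=K+B-\Bk B$ is nef. If $\hat E\neq0$ then $P^2\leq\frac32$.
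\item If $\hat E$ is zero or consists of $(-2)$-curves then $h^0(2K+D)=\chi(2K+D)=p\geq1$. Otherwise $p\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $|2K|=\emptyset$, the curve $E$ is not a component of $G$, so $0\leq G\cdot E=-4-E^2$. The snc-minimality now follows from the minimality of $\pi$. We have $2(K+B)\sim G+2B-E\geq D$, and $D$ is big.

(ii) Consider any rational forest $B'$ on a smooth rational surface $X'$ such that $K_{X'}+B'$ is big and some big connected component $D'$ of $B'$ meets all curves not contained in $B'$. We claim that $\eorb(X',B')>0$. We may assume that $B'$ is snc-minimal. If $K_{X'}+B'-\Bk B'$ is nef, we use \ref{lem:BMY}(ii). Otherwise the curve from \ref{lem:BMY}(i) meets $D'$ once. Adding it to $B'$ lowers $\eorb$ by $1$ or by some $1/|\Gamma|$. We then contract it and conclude by induction on $\rho(X')$.

For $(X,B)$ the claim reads $1-\nu+\sum1/|\Gamma|>0$, which gives the first assertion. Thus $\eorb(X,B)$ equals $1$ if $\hat E=0$ and $1/|\Gamma(\hat E)|$ otherwise. Suppose $A$ exists. We add it to $B$ and blow up over $A\cap D$ to get a rational forest. This lowers $\eorb$ by $1$ if $A\cdot\hat E=0$ and by $1/|\Gamma(\hat E)|$ otherwise, contradicting the claim.

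(iii) This follows from (ii) and \ref{lem:BMY}.

(iv) We have $\lceil P\rceil=K+D$ in the first case and $\lceil P\rceil=K+B$ in the second. The Kawamata-Viehweg vanishing theorem gives respectively $h^0(2K+D)=\chi(2K+D)=p$ and $h^0(2K+B)=\chi(2K+B)=p-1$. These numbers are positive, because $G$ is effective.
\end{proof}

\section{Endomorphisms of the logarithmic cotangent bundle}

Let $U_1,\ldots,U_c$ be the $(-1)$-curves in $R$ which meet $E$ and have $\beta_B=3$. They lie in different connected components of $R$. There is one over each cusp of $\bar E$ in the smooth locus of $\bar X$, so $c\geq c_0$. Put $B'=B-U_1-\ldots-U_c$ and $\Omega'=\Omega^1_X(\log B')$.

\begin{proposition}\label{prop:ineq}
We have $p+2\nu+c\leq4$. In case of equality $\Omega'$ is a direct sum of two line bundles, $h^0(\End_0\Omega')=1$ and $h^1(\End_0\Omega')=h^2(\End_0\Omega')=0$.
\end{proposition}

\begin{proof}
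Since $(K+B)\cdot U_j=1$ and $e(U_j\setminus B')=-1$, we get $(K+B')^2=p-2-2\nu-3c$ and $e(X\setminus B')=1-\nu-c$. By \eqref{eq:RR2}
$$\chi(\End_0\Omega')=p+2\nu+c-3.$$

Suppose $h^2(\End_0\Omega')\neq0$. By Serre duality there is a nonzero trace-free map $\theta\colon\Omega'\to\Omega'(K)$. Its determinant lies in $H^0(2K)=0$. By \ref{lem:Bog}(ii) there is a saturated subsheaf $\cO(L)\subseteq\Omega'$ with $|2L-B'|\neq\emptyset$. The bundle $\Omega'|_{U_j}$ is an extension of $\Omega^1_{U_j}(B'\cap U_j)$ by the conormal bundle of $U_j$, and both have degree $1$. Hence $L\cdot U_j\leq1$, so $(2L-B')\cdot U_j<0$. Therefore all $U_j$ are fixed components of $|2L-B'|$ and $|2L-B|\neq\emptyset$. Then $L$ is big, which contradicts \ref{lem:Bog}(i).

We have $G\cdot U_j=-1$, so $G\geq U_1+\ldots+U_c$. It follows that
$$2(K+B')\sim G+2B'-E\geq B,$$
so $K+B'$ is big. By Lemma \ref{lem:Bog}, $\Omega'$ has no nonzero nilpotent endomorphism. In other words, the quadratic form $\det\colon H^0(\End_0\Omega')\to\C$ has no nontrivial zero. Thus $\chi(\End_0\Omega')\leq h^0(\End_0\Omega')\leq1$. In case of equality there is an endomorphism with two distinct constant eigenvalues, and its eigenspaces split $\Omega'$.
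\end{proof}

\begin{proposition}\label{prop:split}
If $\hat E\neq0$ then $p=1$.
\end{proposition}

\begin{proof}
Suppose not. By \ref{prop:ineq} we have $p=2$, $\nu=1$, $c=0$ and $\Omega=\cO(L_1)\oplus\cO(L_2)$, where $\chi(L_1-L_2)=\chi(L_2-L_1)=0$. The latter gives $K\cdot L_1=K\cdot L_2$, so $K\cdot L_i=1$.

We have $H^0(\Omega)=0$, because $X$ is rational and the components of $B$ are numerically independent. Then $h^2(\Omega)=h^0(\Omega(-B))=0$, and $\chi(\Omega)=0$ by \eqref{eq:numbers}. So the bundles $\cO(L_i)$ have no cohomology. Since $L_1\cdot L_2=c_2(\Omega)=0$, we obtain
$$L_i^2=-1,\qquad L_i\cdot B=-2.$$
The space $H^1(B,\cO_B(L_1))$ embeds into $H^2(L_1-B)=H^0(L_2)^*=0$, and similarly for $L_2$. Hence $L_i\cdot D\geq-1$ and $L_i\cdot\hat E\geq-1$. It follows that $L_i\cdot\hat E=-1$.

For a component $V$ of $B$ with $\beta_B(V)\geq1$ the residue sequence
$$0\to\cO_{\PP^1}(\beta_B(V)-2)\to\Omega|_V\to\cO_V\to0$$
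splits, so $\{L_1\cdot V,L_2\cdot V\}=\{0,\beta_B(V)-2\}$. We say that a tip or a branching component $V$ is \emph{of type $i$} if $L_i\cdot V\neq0$. The type of a twig is the type of its tip. Write $L_1\equiv\sum a_VV$, where $V$ runs over the components of $B$.

\begin{claim}
If $V$ is branching of type $1$ then $a_V=0$, and all maximal twigs meeting $V$ are of type $1$.
\end{claim}

Take a rational section $\omega_0$ of $\cO(L_1)\subseteq\Omega$ with divisor $Z$, and a rational function $f$ with divisor $m(Z-\sum a_VV)$ for some $m>0$. The multivalued $1$-form $\omega=f^{-1/m}\omega_0$ is locally equal to $\prod x_V^{a_V}\cdot s$, where $s$ generates $\cO(L_1)$ and $x_V$ is an equation of $V$. We have
$$d\omega=\prod x_V^{a_V}\cdot\Big(ds+\sum a_V\frac{dx_V}{x_V}\wedge s\Big).$$
So the ratio $d\omega/\omega$ is a global section of $\cO(K+B-L_1)=\cO(L_2)$, and hence $d\omega=0$. If $L_1\cdot V>0$ then the residue map $\cO_V(L_1)\to\cO_V$ vanishes. Near a general point of $V$ the form $s$ is then holomorphic with a nonzero restriction to $V$, so $d\omega=0$ forces $a_V=0$.

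Suppose a maximal twig $T$ of type $2$ meets $V$. Since $L_1$ has degree zero on the components of $T$ and $T$ is negative definite, their coefficients in $L_1$ vanish too. As $T$ is simply connected, a branch of $\omega$ is a closed logarithmic form generating $\cO(L_1)$ in a neighborhood of $T$. Its residue divisor is supported on $T$ and has degree zero on the components of $T$, so it is zero. Thus $\omega$ is holomorphic, and therefore restricts to zero on each component of $T$. But then it vanishes along $T$ as a section of $\Omega$; a contradiction. This proves the claim, and the same holds for type $2$.

\medskip
If $\hat E$ is a fork then the claim gives $L_i\cdot\hat E=-2$ for some $i$, which is false. So $\hat E$ is a chain, and each $L_i$ has degree $-1$ on one of its ends and degree $0$ on the other components. Let $\mathcal T_i$ consist of $\hat E$, ordered from that end, and of the maximal twigs of $D$ of type $i$. Put
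$$P_i=L_i-\sum_{T\in\mathcal T_i}\Bk'T.$$
Then $P_1+P_2=P$.

\begin{claim}
$P_i$ is nef, $P_i^2=P_i\cdot E=0$, and $P_i$ is numerically equivalent to an effective combination of components of $B$ containing $E$.
\end{claim}

By the previous claim, $P_i$ has degree zero on all components of $B$ other than the branching ones of type $i$, and the latter have coefficient zero in $P_i$. So $P_i^2=0$, and then $P_i\cdot P=\frac12P^2>0$. Write $P_i\equiv F-F'$, where $F$ and $F'$ are effective, supported on $B$ and without common components. Both are orthogonal to $P_i$. By the Hodge index theorem each term in $F^2+F'^2-2F\cdot F'=0$ is non-positive, hence zero, and so $F$ and $F'$ are numerically proportional to $P_i$. The components of $B$ are independent and $P_i\cdot P>0$, so $F'=0$. Thus $P_i$ is nef. The support of $F$ is not negative definite, so it contains $E$. This proves the claim.

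\medskip
We infer that $2K\cdot P_i=G\cdot P_i\geq0$. By \eqref{eq:bark} we have $\sum_{T\in\mathcal T_i}\ind(T)=-L_i^2=1$ and
$$0\leq K\cdot P_i=2-\#\mathcal T_i+\sum_{T\in\mathcal T_i}\delta(T)\leq3-\#\mathcal T_i.$$
On the other hand, $L_i\cdot B=-2$ means that $\#\mathcal T_i=2+\sum(\beta_B(V)-2)$, with the sum taken over branching components of type $i$. Such a component exists, because $P_i\not\equiv0$. Hence there is exactly one, say $V_i$, it has $\beta_B(V_i)=3$, and each of the three members of $\mathcal T_i$ is a single curve.

Thus $D$ consists of $V_1$ and $V_2$, two tips attached to each of them, and a chain $T$ joining $V_2$ with $V_1$. The curve $V_i$ and its tips have coefficient zero in $P_i$, so $E\subseteq T$. Write $\hat E=[m]$ and let $[a]$, $[b]$ be the tips meeting $V_2$. Then $\frac1a+\frac1b+\frac1m=1$. Order $T$ starting from $V_2$. Then $P_1$ is numerically a positive multiple of $V_2+\Bk'[a]+\Bk'[b]+\Bk'T$, so $P_1\cdot V_2=0$ gives
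$$-V_2^2=1-\tfrac1m+\ind(T).$$
Therefore $V_2^2=-1$ and $\ind(T)=\frac1m$, so $T=E$. This contradicts $c=0$.
\end{proof}

\section{Minimal models}\label{sec:models}

In this section we assume that $p=1$. By \ref{lem:basic}(iv), $\hat E$ is zero or consists of $(-2)$-curves, and $h^0(2K+D)=\chi(2K+D)=1$.

We contract, for as long as possible, $(-1)$-curves which are disjoint from $\hat E$ and whose intersection number with the image of $D$ is at most $2$. Components of the image of $D$ are allowed. Let $\psi\colon X\to Y$ be the resulting morphism. We denote direct images by the subscript $Y$ and we identify $\hat E$ with its image. Since $|2K_Y|=\emptyset$, we have $E_Y\neq0$. Put
$$N=2K_Y+D_Y\sim G_Y+R_Y,\qquad\varepsilon=-K_Y\cdot N.$$

For each contraction $\sigma$ of a curve $A$ in this process, the divisor $2K+D$ before the contraction equals $\sigma^*\sigma_*(2K+D)+(2-A\cdot D)A$. So $h^0(2K+D)$ is preserved and $\chi(2K+D)$ does not decrease. Since $h^2(N)=h^0(-K_Y-D_Y)=0$, we get $\chi(N)=h^0(N)=1$. Hence
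\begin{equation}\label{eq:N}
N^2=-\varepsilon,\qquad p_a(D_Y)=K_Y^2+1+\varepsilon.
\end{equation}

Let $\Delta$ be the sum of the maximal $(-2)$-twigs of $D_Y$, that is, of the twigs which are maximal among those consisting of $(-2)$-curves. As in \ref{lem:basic}(i), $E_Y$ is not a $(-2)$-curve, so $\Delta\leq R_Y$. We extend $\Bk'$ and $\ind$ additively to $\Delta$ and put $N^\flat=N-\Bk'\Delta$. Then $N^\flat\equiv G_Y+R_Y-\Bk'\Delta\geq0$. This divisor has degree zero on the components of $\Delta+\hat E$, and
\begin{equation}\label{eq:Nflat}
(N^\flat)^2=\ind(\Delta)-\varepsilon,\qquad K_Y\cdot N^\flat=-\varepsilon.
\end{equation}

\begin{lemma}\label{lem:nef}
The divisor $N^\flat$ is nef and $\varepsilon\leq1$. If $\varepsilon=1$ then $N$ is big and $|K_Y+N|=\emptyset$.
\end{lemma}

\begin{proof}
Suppose $N^\flat\cdot A<0$ for a curve $A$. Then $A\neq E_Y$. The divisor $A+\Delta+\hat E$ is negative definite, as otherwise it would support a nef divisor intersecting $N^\flat$ negatively.

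Assume $K_Y\cdot A<0$. Then $A$ is a $(-1)$-curve with $A\cdot(\Delta+\hat E)\leq1$. We get $N\cdot A<\Bk'\Delta\cdot A<1$, so $A\cdot D_Y\leq2$. By the definition of $\psi$ we have $A\cdot\hat E=1$. Then $A\cdot\Delta=0$, so $N\cdot A<0$ and $A\cdot D_Y\leq1$. This contradicts \ref{lem:basic}(ii).

Thus $K_Y\cdot A\geq0$, so $A$ is a component of $R_Y-\Delta$. Put $t=A\cdot\Delta$. We have $\Bk'\Delta\cdot A\leq t/2$. Also $\beta_{D_Y}(A)\geq t+1$, because $D_Y$ is connected. By adjunction
$$0>N^\flat\cdot A\geq K_Y\cdot A+2p_a(A)-2+\beta_{D_Y}(A)-t/2.$$
Hence $A$ is a $(-2)$-curve with $\beta_{D_Y}(A)=t+1\leq2$. This contradicts the definition of $\Delta$. So $N^\flat$ is nef.

If $(N^\flat)^2=0$ then $N^\flat\cdot(G_Y+R_Y)=0$. Then $\psi^*N^\flat$ is orthogonal to $R+\hat E$, so it is numerically a multiple of $H$. As $H^2>0$, we get $N^\flat\equiv0$ and $\varepsilon=0$. If $(N^\flat)^2>0$ then, since $\lceil N^\flat\rceil=N$, the Kawamata-Viehweg vanishing theorem gives $h^0(K_Y+N)=\chi(K_Y+N)=1-\varepsilon$.
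\end{proof}

Put $\ell=p_a(D_Y)-p_a(E_Y)$. This is the sum of the arithmetic genera of the components of $R_Y$ and of the first Betti number of the dual graph of $D_Y$, in which two components $V$, $V'$ are joined by $V\cdot V'$ edges. In particular $\ell\geq0$.

\begin{lemma}\label{lem:cases}
All singular points of $E_Y$ have multiplicity two, and one of the following holds:
\begin{enumerate}[(i)]
\item $\varepsilon=\ell=0$, $G_Y$ is nef and $K_Y\cdot G_Y=0$,
\item $\varepsilon=1$, $\ell=0$ and $G_Y=jA$, where $A$ is a $(-1)$-curve and $j\in\{1,2\}$,
\item $\varepsilon=\ell=1$ and $G_Y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma\colon Y'\to Y$ be the shortest sequence of blowups making $E_Y$ smooth, and let $s$ be its length. The number $g=p_a(E_Y)-s$ is zero if $E_Y$ has only double points and is at least $2$ otherwise.

A curve on $Y'$ which intersects the effective divisor $2K_{Y'}+E_{Y'}$ negatively is a $(-1)$-curve meeting $E_{Y'}$ at most once. Contracting such curves successively, say $r$ of them, we reach a surface $Z$ on which $E_Z$ is smooth and $G_Z\sim2K_Z+E_Z$ is nef. We have
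$$K_Z\cdot(K_Z+E_Z)=\chi(G_Z)\leq h^0(G_Z)=h^0(G)=1.$$
Moreover, $E_Z^2\leq-4$ and $0\leq G_Z^2=4K_Z\cdot(K_Z+E_Z)+E_Z^2$. It follows that $E_Z^2=-4$, $K_Z^2=-1$ and $G_Z^2=K_Z\cdot G_Z=0$. Since $K_Z^2=K_Y^2-s+r$, the equation \eqref{eq:N} gives
$$\varepsilon=r+\ell+g.$$
By \ref{lem:nef} we get $g=0$ and $r+\ell=\varepsilon\leq1$. In particular $\sigma^*G_Y=G_{Y'}$. If $\varepsilon=0$, we obtain (i).

Assume $\varepsilon=1$. If $G_Z\neq0$ then $|K_Z+G_Z|\neq\emptyset$ by the Riemann-Roch theorem, so $|K_Y+G_Y|\neq\emptyset$, contrary to \ref{lem:nef}. Thus $G_Z=0$. For $r=0$ we obtain (iii). For $r=1$ we have $\sigma^*G_Y=jA'$, where $A'$ is the contracted $(-1)$-curve and $j=2-A'\cdot E_{Y'}$. Then $A'$ is disjoint from $\Exc\sigma$, and we obtain (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof}

The following lemma does not assume that $p=1$.

\begin{lemma}\label{lem:double}
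Assume $\pi$ factors as $X\xrightarrow{\varphi}X_0\to\bar X$, where $X_0$ is smooth and $\varphi$ is the minimal log resolution of the cusps of $\varphi(E)$. Assume that these cusps have multiplicity two and lie on no other component of $\varphi(B)$, and that $\varphi^*K_{X_0}\equiv-\lambda H$ with $\lambda>0$. Then $\varphi(E)$ has a cusp of type $x^2=y^{2k+1}$ with
$$\lambda\leq\frac{2k-1}{4k+2}.$$
In particular, $\lambda<\frac12$.
\end{lemma}

\begin{proof}
A cusp $x^2=y^{2k+1}$ is resolved by $k+2$ blowups. Let $C_1,\ldots,C_{k+2}$ be the proper transforms and $e_1,\ldots,e_{k+2}$ the total transforms on $X$ of the successive exceptional curves. We have $\sum C_i=e_1-e_{k+2}$, $E\cdot e_1=2$ and $E\cdot e_{k+1}=1$. So $B\cdot e_1=B\cdot e_{k+1}=1$. Let $W$ be the sum of the divisors $e_1+e_{k+1}$ over all cusps. Then $W^2=W\cdot(2K+B)$, so by \eqref{eq:numbers}
$$\chi(\Omega(K-W))=(K-W)\cdot(K-W+B)=p\geq1.$$

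The space $H^2(\Omega(K-W))$ is dual to $H^0(\Omega^*(W))$. A nonzero element of the latter gives a vector field on $X_0$ tangent to $\varphi(B)$. Its flow fixes the successive centers of $\varphi$, so it lifts to a nonzero section of $\Omega^*=\Omega(-K-B)$. This is impossible by \ref{lem:Bog}(i). Thus $H^0(\Omega(K-W))\neq0$, and so the divisor
$$W-K\equiv\lambda H-\sum_{\text{cusps}}(e_2+\ldots+e_k+e_{k+2})$$
is not big. Consequently some component of $D$ has a non-positive coefficient on the right hand side. It has to lie over a cusp. There the coefficients of $C_i$ for $i\leq k$, of $C_{k+1}$ and of $C_{k+2}$ are respectively
$$2i\lambda-(i-1),\qquad(2k+1)\lambda-(k-1),\qquad(4k+2)\lambda-(2k-1).$$
If the last one is positive then so are the others.
\end{proof}

\begin{proposition}\label{prop:p=1}
If $p=1$ then $\hat E=0$ and $c=1$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec:models}.

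\begin{claim}
Case (iii) of Lemma \ref{lem:cases} does not occur.
\end{claim}

In this case $E_Y\sim-2K_Y$, the divisor $R_Y\sim N$ is big, $E_Y\cdot R_Y=2$ and $\ell=1$. Suppose a singular point of $E_Y$ lies on $R_Y$. It has multiplicity three on $D_Y$, and $\psi$ factors through its blowup. Since $2K+D\geq\psi^*N$, the exceptional curve of this blowup belongs to the image of $D$. After the blowup all four properties still hold, and they are the only special properties of $Y$ used in the proof of this claim. So we may assume that $E_Y$ is smooth along $R_Y$.

Since $E_Y\sim-2K_Y$, it meets exactly one component $C$ of $R_Y$, and $E_Y\cdot C=2$. As $\ell=1$, the components of $R_Y-C$ are $(-2)$-curves. Moreover, outside $E_Y$ the divisor $D_Y$ is snc and each of its nodes there disconnects it.

Let $n$ be the number of curves contracted by $\psi$ and not contained in $B$. None of them lies over a point of $R_Y\setminus E_Y$. Indeed, consider the first blowup over that point which extracts such a curve. Its center is not a node of the image of $D$, because $D$ is connected. So the extracted curve meets $D$ in at most one point, contrary to \ref{lem:basic}(ii). Hence the preimage of $R_Y-C$ is contained in $R$, and $R_Y-C+\hat E$ is negative definite. The latter divisor has $\rho(Y)+n-2$ components, so $n\leq1$.

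On the other hand, $R_Y$ is big and $R$ is negative definite. So $n=1$, and the additional curve lies over $R_Y$. The preimage of each singular point of $E_Y$ is therefore contained in $R$, so $E_Y$ is cuspidal. Contracting the $\rho(Y)-1$ components of $R_Y-C+\hat E$ we obtain a $\Q$-homology projective plane with Du Val singularities. Its smooth locus contains the non-rectifiable cuspidal curve $E_Y\sim-2K_Y$. Lemma \ref{lem:double} applies to this new pair with $\lambda=\frac12$; a contradiction.

\begin{claim}
$K_Y\cdot V=0$ for every component $V$ of $R_Y$.
\end{claim}

Now $\ell=0$, so any two components of $D_Y$ meet at most once. We have
$$2K_Y\cdot V=G_Y\cdot V-E_Y\cdot V,\qquad K_Y\cdot R_Y=-\varepsilon-K_Y\cdot G_Y.$$
In case (i) we get $K_Y\cdot V\geq0$ and $K_Y\cdot R_Y=0$, as required. Consider case (ii). If $j=2$ then $E_Y\cdot V$ is even, hence zero, for every $V$. Then $R_Y=0$, although $K_Y\cdot R_Y=1$. So $j=1$ and $K_Y\cdot R_Y=0$. If $A$ is a component of $R_Y$ then $|2K_Y\cdot V|\leq1$ for $V\neq A$, which gives $K_Y\cdot R_Y=-1$. So it is not. Then $K_Y\cdot V\geq0$ for every $V$, and the claim follows.

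\medskip
By the claim $\psi^*K_Y$ is orthogonal to $R+\hat E$, so $\psi^*K_Y\equiv-\lambda H$. Here $\lambda>0$, because $Y$ is rational. In particular $K_Y^2\geq1$, and $\psi$ contracts only components of $R$. Thus $E_Y$ is cuspidal, with cusps of types $x^2=y^{2k_i+1}$. Since $\ell=0$, these cusps do not lie on $R_Y$, the divisor $D_Y$ is snc elsewhere, and $R_Y$ consists of $(-2)$-curves. By the minimality of $\pi$, the morphism $\psi$ is the minimal log resolution of the cusps. We have $K_Y^2=-\lambda K_Y\cdot E_Y$ and $-K_Y\cdot E_Y=2K_Y^2+\varepsilon$. Together with \eqref{eq:N} this gives
$$\lambda=\frac{K_Y^2}{2K_Y^2+\varepsilon},\qquad\sum k_i=K_Y^2+1+\varepsilon.$$
By \ref{lem:double} we get $\varepsilon=1$ and $k_i\geq2K_Y^2+1$ for some $i$. Hence $K_Y^2=1$ and there is exactly one cusp, with $k_1=3$. In particular $c=1$.

It remains to show that $\hat E=0$. The $(-1)$-curve $A\sim2K_Y+E_Y$ is disjoint from $\hat E$, so $A\cdot D_Y\geq3$ by the definition of $\psi$. Since $A\cdot E_Y=1$, we get $E_Y\cdot R_Y=A\cdot R_Y\geq2$. So $R_Y$ has at least two connected components. If $R_Y\neq\Delta$ then $D_Y$ has at least three maximal $(-2)$-twigs, so $\ind(\Delta)\geq\frac32$. If $R_Y=\Delta$ then $N^\flat$ is numerically proportional to $K_Y$, and \eqref{eq:Nflat} gives $N^\flat\equiv-K_Y$ and $\ind(\Delta)=2$. The remaining maximal twigs of $D$ lie over the cusp and are $[2]$ and $[2,2,3]$. Therefore
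$$P^2=(K+D)^2+\ind(\Delta)+\frac12+\frac57\geq-1+\frac32+\frac12+\frac57>\frac32.$$
By \ref{lem:basic}(iii) $\hat E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Propositions \ref{prop:split} and \ref{prop:p=1} together give $\hat E=0$, that is, $\bar X\setminus\bar E$ is smooth. By \ref{lem:basic}(iv) and \ref{prop:ineq} we have $1\leq p_2(\bar X,\bar E)=p\leq4-c\leq4-c_0$. If $c\geq3$ then $p=1$, which contradicts \ref{prop:p=1}. Hence $c_0\leq c\leq2$.
\end{proof}

\section{The Coolidge-Nagata conjecture}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Parts (b) and (c) follow from Theorem \ref{thm:1}. If $\bar X$ is singular then (a) is a special case of (b). If $\bar X$ is smooth then $\bar X\cong\PP^2$, and (a) is \cite[Theorem 1.1]{KP}.
\end{proof}

Finally, we show that the condition $b_2(\bar X)=1$ cannot be relaxed.

\begin{example}\label{ex:sharp}
There exist irreducible plane sextics with singularities $A_{18}+A_1$ and with singularities $A_{16}+A_3$, see \cite{ACC}. Each has ten double points, counting infinitely near ones. So it is rational, and after blowing up these points we have $2K+E\sim0$. Hence it is not rectifiable.

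Blowing up the node of the first sextic gives a non-rectifiable rational cuspidal curve on the Hirzebruch surface $\mathbb F_1$. For the second one, blow up twice to separate the branches of the tacnode. The first exceptional curve becomes a $(-2)$-curve disjoint from the proper transform of the sextic. Its contraction gives a singular rational surface with $b_2=2$ whose smooth locus contains a non-rectifiable rational cuspidal curve.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACC} E. Artal Bartolo, J. Carmona Ruber and J. I. Cogolludo Agust\'{\i}n, \emph{On sextic curves with big Milnor number}, Trends in Singularities, Birkh\"auser, 2002, 1--29.

\bibitem{Beauville} A. Beauville, \emph{Complex manifolds with split tangent bundle}, Complex Analysis and Algebraic Geometry, de Gruyter, 2000, 61--70.

\bibitem{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

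\bibitem{FZ} H. Flenner and M. Zaidenberg, \emph{$\Q$-acyclic surfaces and their deformations}, Contemp. Math. \textbf{162} (1994), 143--208.

\bibitem{GM} R. V. Gurjar and M. Miyanishi, \emph{Affine lines on logarithmic $\Q$-homology planes}, Math. Ann. \textbf{294} (1992), 463--482.

\bibitem{Kojima} H. Kojima, \emph{Rational unicuspidal curves on $\Q$-homology projective planes whose complements have logarithmic Kodaira dimension $-\infty$}, Nihonkai Math. J. \textbf{29} (2018), 29--43.

\bibitem{Kollar} J. Koll\'ar, \emph{Is there a topological Bogomolov-Miyaoka-Yau inequality?}, Pure Appl. Math. Q. \textbf{4} (2008), 203--236.

\bibitem{KP} M. Koras and K. Palka, \emph{The Coolidge-Nagata conjecture}, Duke Math. J. \textbf{166} (2017), 3085--3145, arXiv:1502.07149.

\bibitem{KP4} M. Koras and K. Palka, \emph{Complex planar curves homeomorphic to a line have at most four singular points}, J. Math. Pures Appl. \textbf{158} (2022), 144--182, arXiv:1905.11376.

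\bibitem{Langer} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. (3) \textbf{86} (2003), 358--396.

\bibitem{Miy} M. Miyanishi, \emph{Open algebraic surfaces}, CRM Monograph Series 12, Amer. Math. Soc., 2001.

\bibitem{MT} M. Miyanishi and S. Tsunoda, \emph{Absence of the affine lines on the homology planes of general type}, J. Math. Kyoto Univ. \textbf{32} (1992), 443--450.

\bibitem{KM} N. Mohan Kumar and M. P. Murthy, \emph{Curves with negative self-intersection on rational surfaces}, J. Math. Kyoto Univ. \textbf{22} (1982/83), 767--777.

\bibitem{Palka1} K. Palka, \emph{The Coolidge-Nagata conjecture, part I}, Adv. Math. \textbf{267} (2014), 1--43, arXiv:1405.5917.

\bibitem{Palka2} K. Palka, \emph{Cuspidal curves, minimal models and Zaidenberg's finiteness conjecture}, J. Reine Angew. Math. \textbf{747} (2019), 147--174, arXiv:1405.5346.

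\bibitem{PaPe} K. Palka and T. Pe\l ka, \emph{Classification of planar rational cuspidal curves II. Log del Pezzo models}, Proc. London Math. Soc. (3) \textbf{120} (2020), 642--703.

\bibitem{Schw} R. L. E. Schwarzenberger, \emph{Vector bundles on algebraic surfaces}, Proc. London Math. Soc. (3) \textbf{11} (1961), 601--622.

\end{thebibliography}
\end{document}
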